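\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The range of boundedness of a multilinear Fourier multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to boundary points, the sets of H\"older exponents which can be the range of boundedness of an $N$-linear Fourier multiplier. Besides being convex, these sets obey a second constraint, which amounts to an extrapolation theorem for arbitrary multipliers. There is no further constraint, even for symbols which lie in $S^0_{\rho,0}$ for every $\rho<1$. We also determine all inclusions between the spaces of multipliers: for $N\ge2$ and $1<p_j,q_j<\infty$, boundedness on $L^{p_1}\times\dots\times L^{p_N}$ implies boundedness on $L^{q_1}\times\dots\times L^{q_N}$ if and only if the two tuples coincide or $p_j<q_j<2$ for every $j$.
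\end{abstract}

\section{Introduction}
By the work of R.~Coifman and Y.~Meyer \cite{CM} and of L.~Grafakos and R.~Torres \cite{GT}, an $N$-linear operator with symbol in $S^0_{1,0}(n,N)$ maps $L^{p_1}\times\dots\times L^{p_N}$ to $L^r$ whenever $1<p_j<\infty$ and $1/r=\sum 1/p_j$. More generally, an operator with a multilinear Calder\'on-Zygmund kernel which is bounded for one such tuple is bounded for all of them.

For $\rho<1$ the exponents matter. N.~Michalowski, D.~Rule and W.~Staubach \cite{MRS} asked which orders $m$ guarantee boundedness throughout $S^m_{\rho,\delta}(n,N)$, and gave sufficient conditions. In the bilinear case with $\delta\le\rho$, after the work of \'A.~B\'enyi, F.~Bernicot, D.~Maldonado, V.~Naibo and R.~Torres \cite{BBMNT}, the question was settled by A.~Miyachi and N.~Tomita \cite{MT}. See \cite{KMT} for general $N$ when $\rho=0$, and \cite{CDY} for sparse bounds at the critical order. These theorems concern the worst symbol in a class. They do not say what becomes of the principle that one estimate for a given operator implies others.

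For linear multipliers the answer is classical \cite{Ho}. The set of $1/p$ for which a multiplier is bounded on $L^p$ is an interval symmetric about $1/2$, so the spaces of multipliers are nested, and the largest is given by Plancherel's theorem. General properties of multilinear multipliers have been studied by O.~Blasco \cite{Bl}, among others, and L.~Grafakos and J.~Soria \cite{GS} treated positive kernels. However, we know of no multilinear counterpart of the linear picture. This paper is concerned with the question, `Which sets of exponents are the range of boundedness of a multilinear multiplier?'

To each set $K$ of tuples $(1/p_1,\dots,1/p_N)$ we attach an explicit convex set $\widehat K$ (Definition \ref{hull}), which may be larger than the convex hull of $K$. In Section \ref{sec:extra} we prove Theorem \ref{extra}: a multiplier which is bounded on $K$ is bounded on the interior of $\widehat K$. For example, a bilinear multiplier which maps both $L^4\times L^{12}$ and $L^{12}\times L^4$ to $L^3$ must map $L^p\times L^p$ to $L^{p/2}$ for $4<p\le6$, although interpolation gives only $p=6$. The proof superposes random translates, an idea due to E.~Stein \cite{S}.

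The greater part of the paper is devoted to the converse, Theorem \ref{main}. For every $K$ there is a multiplier which is bounded on $K$ and unbounded off $\widehat K$, and it can be taken in $S^0_{\rho,0}(n,N)$ for all $\rho<1$ at once. This rests on Theorem \ref{transplant}, which converts an arbitrary multilinear operator of finite rank into a multiplier. In the range $p_j\ge2\ge r$ the conversion preserves norms up to constants. Thus, in contrast with Plancherel's theorem, estimating multipliers in this range is as general a problem as estimating operators with no invariance at all.

Section \ref{sec:incl} makes the answer concrete. Theorem \ref{inclusion} lists all inclusions between spaces of multipliers, limiting cases included. If some $p_j>2$, there is even a multiplier bounded for the tuple $(p_1,\dots,p_N)$ and for no other. The positive half of that theorem is close to the bilinear version of Stein's maximal principle obtained, for compact groups, by X.~Gao and L.~Grafakos \cite{GG}. Theorem \ref{bilinear} describes the bilinear Banach range in elementary terms. Finally, in Section \ref{sec:x} we extend the extrapolation theorem to symbols in $S^m_{\rho,\delta}(n,N)$ with $\delta\le\rho$, at the cost of an arbitrarily small loss of order.

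We consider only $1<p_j<\infty$. For a general $K$ with more than one point we do not decide which boundary points of $\widehat K$ carry an automatic strong type estimate.

\section{Notation, definitions and standard tools}\label{sec:prelim}
Throughout, $n\ge1$ and $N\ge2$. For $\Xi=(\xi_1,\dots,\xi_N)\in\R^{nN}$ and a tuple $f=(f_1,\dots,f_N)$ of Schwartz functions, put
\[
T_a(f)(x)=(2\pi)^{-nN}\int_{\R^{nN}}a(x,\Xi)\prod_{j=1}^N\widehat f_j(\xi_j)e^{ix\cdot\xi_j}\,d\Xi .
\]
The class $S^m_{\rho,\delta}(n,N)$ is defined by the estimates $|\partial_\Xi^\gamma\partial_x^{\gamma'}a|\le C_{\gamma,\gamma'}\langle\Xi\rangle^{m-\rho|\gamma|+\delta|\gamma'|}$, where $\langle\Xi\rangle=(1+|\Xi|^2)^{1/2}$. A \emph{multiplier} is a bounded measurable symbol which does not depend on $x$. We write $S^0_{1-}$ for the set of multipliers which belong to $S^0_{\rho,0}(n,N)$ for every $\rho<1$, and $\tau_tg=g(\cdot-t)$.

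Let $Q=(0,1)^N$. To $\alpha\in Q$ we always associate
\[
p_j=1/\alpha_j,\qquad 1/r=|\alpha|=\alpha_1+\dots+\alpha_N,\qquad\alpha_0=1-|\alpha|.
\]
The number $\alpha_0$ may be negative. We denote by $\|T\|_\alpha$ the quasi-norm of an operator from $L^{p_1}\times\dots\times L^{p_N}$ to $L^r$. It is unchanged if the underlying measure is multiplied by a constant. Since $r>1/N$, the quantities $\|\cdot\|_r^{1/N}$ and $\|\cdot\|_\alpha^{1/N}$ are subadditive. The \emph{range} of a symbol is
\[
\Sigma(a)=\{\alpha\in Q:\|T_a\|_\alpha<\infty\},
\]
and $\mathcal M_\alpha$ is the space of multipliers with $\alpha\in\Sigma(a)$. The extensions of $T_a$ given by different $\alpha\in\Sigma(a)$ agree on bounded functions of compact support. Translating or dilating a multiplier does not change $\|T_a\|_\alpha$. Testing on wide modulated Gaussians shows that $\|a\|_\infty\le\|T_a\|_\alpha$ for a continuous multiplier.

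For $d=(d_0,\dots,d_N)\in\R^{N+1}$ and $u\in\R$, set $\alpha\cdot d=\sum_{j=0}^N\alpha_jd_j$ and
\[
\Phi(\alpha,d,u)=\alpha\cdot d+\sum_{j=0}^N\big(\alpha_j-\tfrac12\big)(u-d_j)_+,\qquad h(\alpha,d)=\max_{u\in\R}\Phi(\alpha,d,u).
\]
As a function of $u$, $\Phi$ equals $\alpha\cdot d$ for $u\le\min d_j$ and has slope $-(N-1)/2$ for $u>\max d_j$. Hence $h(\alpha,d)\ge\alpha\cdot d$. The function $h$ is Lipschitz in $d$, uniformly in $\alpha$. It is positively homogeneous in $d$, and adding $c$ to every $d_j$ adds $c$ to $h$.

\begin{defi}\label{hull}
For a non-empty set $K\subset Q$ we define
\[
\widehat K=\Big\{\beta\in Q:\ \beta\cdot d\le\sup_{\alpha\in K}h(\alpha,d)\ \text{ for all }d\in\R^{N+1}\Big\}.
\]
\end{defi}

Let $\Theta_\theta(\mu)$ be $\mu^\theta$ for $0<\mu\le1$ and $\mu^{1/2}$ for $\mu\ge1$. Then
\begin{equation}\label{theta}
\Theta_\theta(\mu)\Theta_{1-\theta}(\mu)=\mu,\qquad e^{\Phi(\alpha,d,u)}=e^u\prod_{j=0}^N\Theta_{\alpha_j}(e^{u-d_j})^{-1}.
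\end{equation}
If $\nu$ is a binomial random variable with mean $\mu$, then
\begin{equation}\label{binom}
\|\nu^{1/2}\|_q\simeq\Theta_{1/q}(\mu),\qquad0<q<\infty,
\end{equation}
with constants depending only on $q$. Indeed, $\E\nu^k\le C_k\max(\mu,\mu^k)$ for integers $k\ge1$, and the Paley-Zygmund inequality gives the lower bound.

The next two theorems are standard. For the first see \cite[Appendix C]{G} and \cite{R}. The second is a special case of the multilinear Marcinkiewicz theorem \cite{GK,GLLZ}.

\begin{thm}\label{prob}
$(i)$ $($Khintchine$)$ If $\epsilon_{j,i}$ are independent random signs and $0<q<\infty$, then $\|\sum c_{i_1,\dots,i_k}\epsilon_{1,i_1}\cdots\epsilon_{k,i_k}\|_q\simeq\|c\|_{\ell^2}$, with constants depending on $q$ and $k$. For $k=1$ the upper constant is at most $\max(1,\sqrt q)$.

$(ii)$ $($Rosenthal$)$ If $Y_i$ are independent and $2\le q<\infty$, then
\[
\Big\|\Big(\sum|Y_i|^2\Big)^{1/2}\Big\|_q\le C_q\max\Big\{\Big(\sum\|Y_i\|_2^2\Big)^{1/2},\Big(\sum\|Y_i\|_q^q\Big)^{1/q}\Big\}.
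\]
\end{thm}

\begin{thm}\label{marc}
Let $T$ be $N$-linear and let $U\subset Q$ be a neighbourhood of $\beta$. Suppose that $\|T(1_{E_1},\dots,1_{E_N})\|_{L^{1/|\gamma|,\infty}}\le A\prod_{j=1}^N|E_j|^{\gamma_j}$ for all $\gamma\in U$ and all bounded measurable sets $E_j$. Then $\|T\|_\beta\le C_{\beta,U}A$ on simple functions of bounded support.
\end{thm}

A constant written $C_\alpha$ depends only on $\alpha$, $n$ and $N$.

\section{A distributional estimate and the extrapolation of bounds for multipliers}\label{sec:extra}
For a general operator, boundedness at $\alpha$ gives the following estimate with $\alpha\cdot d$ in place of $h(\alpha,d)$. Translation invariance improves it.

\begin{lem}\label{super}
Let $a\in\mathcal M_\alpha$ and let $E_0,\dots,E_N$ be bounded sets with $|E_j|=e^{-d_j}$. If $|T_a(1_{E_1},\dots,1_{E_N})|\ge A$ on $E_0$, then
\[
A|E_0|\le C_\alpha\|T_a\|_\alpha\,e^{-h(\alpha,d)}.
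\]
\end{lem}

\begin{proof}
Fix $u\in\R$ and put $\mu_j=e^{u-d_j}$. Let $I$ be the cube centred at the origin with volume $Me^{-u}$, where the integer $M$ is so large that every $E_j$ lies in $\frac12I$. Choose $t_1,\dots,t_M$ uniformly in $I$ and random signs $\epsilon_{j,i}$, all independent, and set
\[
F_j=\sum_{i=1}^M\epsilon_{j,i}\tau_{t_i}1_{E_j},\qquad\nu_j(x)=\#\{i:x-t_i\in E_j\}.
\]
The variable $\nu_j(x)$ is binomial with mean at most $\mu_j$. The mean equals $\mu_j$ on $\frac12I$ and vanishes off $2I$. By Theorem \ref{prob}$(i)$ and \eqref{binom},
\[
\E\|F_j\|_{p_j}^{p_j}\lesssim|I|\,\Theta_{\alpha_j}(\mu_j)^{p_j}.
\]
Now expand $T_a(F)$ by multilinearity, apply Theorem \ref{prob}$(i)$ with $k=N$, and keep only the terms $i_1=\dots=i_N$ of the resulting square function. These are translates of $T_a(1_{E_1},\dots,1_{E_N})$, so
\[
\E\|T_a(F)\|_r^r\gtrsim A^r\int\E\,\nu_0(x)^{r/2}\,dx\gtrsim A^r|I|\,\Theta_{1/r}(\mu_0)^r .
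\]
By H\"older's inequality the left-hand side is at most $\|T_a\|_\alpha^r\prod_j(\E\|F_j\|_{p_j}^{p_j})^{r/p_j}$. The powers of $|I|$ cancel, leaving $A\,\Theta_{1-\alpha_0}(\mu_0)\lesssim\|T_a\|_\alpha\prod_{j\ge1}\Theta_{\alpha_j}(\mu_j)$. In view of \eqref{theta} this says $A|E_0|\lesssim\|T_a\|_\alpha e^{-\Phi(\alpha,d,u)}$, and we optimise in $u$.
\end{proof}

\begin{thm}\label{extra}
Let $K\subset Q$ be non-empty and $\beta\in\Int\widehat K$. There are a finite set $K'\subset K$ and a constant $C$ such that $\|T_a\|_\beta\le C\max_{\alpha\in K'}\|T_a\|_\alpha$ for every multiplier $a$. In particular, $K\subset\Sigma(a)$ implies $\Int\widehat K\subset\Sigma(a)$.
\end{thm}

\begin{proof}
In Definition \ref{hull} it is enough to consider the sphere $d_0=0$, $\sum d_j^2=1$. As $\beta$ is an interior point, for each $d$ on this sphere some $\alpha\in K$ satisfies $h(\alpha,d)>\beta\cdot d$. By compactness the points $\alpha$ can be taken from a finite set $K'$, with a uniform gap. Thus $\beta\in\Int\widehat{K'}$. For every $\gamma\in\widehat{K'}$, Lemma \ref{super} gives
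\[
A|E_0|^{|\gamma|}\lesssim\max_{\alpha\in K'}\|T_a\|_\alpha\prod_{j=1}^N|E_j|^{\gamma_j}.
\]
This is the hypothesis of Theorem \ref{marc}. The resulting bound passes to Schwartz functions by Fatou's lemma and the boundedness at any point of $K'$.
\end{proof}

\section{The conversion of operators of finite rank into multipliers}\label{sec:trans}
\begin{defi}
Let $\Omega=(0,1)$. A \emph{model} is an operator given by a finite sum
\[
B(\phi_1,\dots,\phi_N)=\sum_lG_{0,l}\prod_{j=1}^N\int_\Omega\phi_jG_{j,l},\qquad G_{j,l}\in\bigcap_{q<\infty}L^q(\Omega).
\]
For sequences $\psi=(\psi_i)_{i=1}^k$ and $\phi=(\phi_i)_{i=1}^k$ of functions on $\Omega$, put
\[
|\psi|_q=\Big\|\Big(\sum_i|\psi_i(\omega_i)|^2\Big)^{1/2}\Big\|_{L^q(\Omega^k)},\qquad|\phi|^*_p=\sup_{|\psi|_{p'}\le1}\Big|\sum_i\int_\Omega\phi_i\psi_i\Big|.
\]
We denote by $[B]_\alpha$ the least constant such that, for all $k$ and all sequences $\phi_j=(\phi_{j,i})_{i=1}^k$,
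\[
\big|\big(B(\phi_{1,i},\dots,\phi_{N,i})\big)_{i=1}^k\big|_r\le[B]_\alpha\prod_{j=1}^N|\phi_j|^*_{p_j}.
\]
\end{defi}

Thus $[B]_\alpha$ measures the size of a sum of independent copies of $B$. Taking $k=1$ shows that $\|B\|_\alpha\le[B]_\alpha$, and $[\,\cdot\,]_\alpha^{1/N}$ is subadditive. If $q\ge\max(2,s)$, Minkowski's inequality gives $|(b_iG)_i|_s\le\|b\|_{\ell^2}\|G\|_q$. Consequently a model with a single term satisfies
\begin{equation}\label{rankone}
[B]_\alpha\le\prod_{j=0}^N\|G_j\|_q\qquad\text{if }q\ge\max(2,r,p_1',\dots,p_N').
\end{equation}

Let $\omega$ be a standard real Gaussian variable and let $\iota$ be the distribution function of $|\omega|$. We identify a function $G$ on $\Omega$ with the odd function $\operatorname{sgn}(\omega)G(\iota(|\omega|))$. This preserves the distribution of $|G|$ and the pairing $\int\phi G$. With this identification, odd polynomials in $\omega$ are dense in $L^q(\Omega)$ for every $q<\infty$.

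We shall realise independent copies of $B$ as the translates of a single operator on the cyclic group $\Z_P$, where $P$ is a large prime. Functions on $\Z_P$ are measured with the normalised measure, and sequences of coefficients with counting measure. Put $e_P(x)=e^{2\pi ix/P}$ and $L=\log P$. In this section $C$ is independent of $P$, and $o(1)$ refers to $P\to\infty$.

\begin{lem}\label{gauss}
Fix $m_0$, and let $D$ be an integer with $L^2\le D\le e^{\sqrt L}$. For large $P$ there are $\gamma_1,\dots,\gamma_D\in\Z_P$ and signs $\epsilon_i$ such that
\[
w(x)=(2D)^{-1/2}\sum_{i=1}^D\epsilon_i\big(e_P(\gamma_ix)+e_P(-\gamma_ix)\big)
\]
has the following properties.

$(i)$ Let $(\omega_t)_{t\in\Z_P}$ be independent standard Gaussians. For every fixed $m$, uniformly in $\eta,t_1,\dots,t_m\in\Z_P$,
\[
\E_x\,e_P(\eta x)\prod_{s=1}^mw(x-t_s)=1_{\eta=0}\,\E\prod_{s=1}^m\omega_{t_s}+O\big((L/D)^{1/2}\big).
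\]
The same holds for the function $w^+$ obtained by replacing every $\epsilon_i$ by $1$.

$(ii)$ We have $\|w\|_\infty\le CL^{1/2}$. For $m\le m_0$, $\lambda\in\{1,-N\}$ and $\eta\in\Z_P$,
\[
|\E_x\,e_P(\lambda x^2+\eta x)w(x)^m|\le CL^{m/2}P^{-1/2}.
\]
\end{lem}

\begin{proof}
Choose the $\gamma_i$ independently and uniformly. The number of non-zero $v\in\Z^D$ with $\sum|v_i|\le L^{1/4}$ is at most $(2D+1)^{L^{1/4}}=o(P)$, and each satisfies $\sum v_i\gamma_i=0$ with probability $1/P$. So with high probability there is no such relation. By Hoeffding's inequality, with high probability
\[
\Gamma(t):=D^{-1}\sum_i\cos(2\pi\gamma_it/P)\quad\text{satisfies}\quad|\Gamma(t)|\le3(L/D)^{1/2}\quad\text{for all }t\ne0.
\]
Fix $\gamma_i$ with both properties.

Expanding the product in $(i)$ gives a sum over indices $i_s$ and signs $\sigma_s$ with $\sum\sigma_s\gamma_{i_s}=-\eta$, each term having modulus $(2D)^{-m/2}$. As there are no short relations, $\eta$ determines the vector $v$ with $v_i=\sum_{s:i_s=i}\sigma_s$. Any index outside the support of $v$ which occurs must occur at least twice. If $\eta\neq0$, then $v\ne0$ and there are only $O(D^{(m-1)/2})$ terms. If $\eta=0$, then $v=0$. Apart from $O(D^{(m-1)/2})$ terms, the positions $s$ then split uniquely into pairs with equal indices and opposite signs. The sum is therefore
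\[
\sum_{\text{pairings}}\ \prod_{\{s,s'\}}\Gamma(t_s-t_{s'})+O(D^{-1/2}).
\]
Since $\Gamma(0)=1$, Wick's formula gives $(i)$, for every choice of the $\epsilon_i$.

Now choose the $\epsilon_i$ at random. Normalised quadratic Gauss sums have modulus $P^{-1/2}$, so the average in $(ii)$ has the form $P^{-1/2}(2/D)^{m/2}\sum z_{i_1,\dots,i_m}\epsilon_{i_1}\cdots\epsilon_{i_m}$ with $|z_{i_1,\dots,i_m}|\le1$. For even $q$ its $L^q$ norm in the signs is largest when every $z$ equals $1$. By Theorem \ref{prob}$(i)$ this norm is at most $P^{-1/2}(2mq)^{m/2}$. Likewise, the $L^q$ norm of $w(x)$ in the signs is at most $(2q)^{1/2}$. For $q\simeq L$, taking the maximum over $\eta$ or $x$ costs a factor $P^{1/q}=O(1)$, and $(ii)$ follows from Markov's inequality.
\end{proof}

Let $V$ be the space of odd polynomials of degree at most $m_0$. Let $w_0$ and $w_1$ be given by Lemma \ref{gauss} with $D_0=\lceil L^2\rceil$ and $D_1=\lfloor e^{\sqrt L}\rfloor$ respectively, and put $\eps_\kappa=(L/D_\kappa)^{1/2}$. Then $\eps_0\to0$, while $\eps_1$ decays faster than any power of $L$. For $\psi\in V$ define
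\[
\psi^{(0)}(x)=e_P(-Nx^2)\psi(w_0(x)),\qquad\psi^{(1)}(x)=e_P(x^2)\psi(w_1(x)).
\]

\begin{lem}\label{translates}
Let $\kappa\in\{0,1\}$, fix $G\in V$ and put $g=G^{(\kappa)}$.

$(a)$ For $2\le q\le\infty$,
\[
\Big\|\sum_tb_t\tau_tg\Big\|_q\le CL^C\|b\|_{\ell^{q'}},\qquad\|(\E f\tau_tg)_t\|_{\ell^q}\le CL^C\|f\|_{q'}.
\]

$(b)$ For each fixed even $q$, $\ \|\sum_tb_t\tau_tg\|_q\le C\|b\|_{\ell^2}+C\eps_\kappa^{1/q}\|b\|_{\ell^1}$.

$(c)$ Fix $k$ and a compact interval $J\subset(0,\infty)$. If $P$ is large, then for all $q\in J$, $\psi\in V^k$ and distinct $t_1,\dots,t_k$,
\[
\Big\|\sum_{i=1}^k\tau_{t_i}\psi_i^{(\kappa)}\Big\|_q\le2\max(1,\sqrt q)\,|\psi|_q.
\]
Moreover, $\|g\|_q\to\|G\|_q$ uniformly for $q\in J$.
\end{lem}

\begin{proof}
For $q=2$ and $q=\infty$ the first estimate in $(a)$ follows from Lemma \ref{gauss}$(ii)$ and Plancherel's theorem. The rest of $(a)$ is interpolation and duality.

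Write $\tau_tg(x)=e_P(\lambda x^2)z_t(x)G(w_\kappa(x-t))$, where $z_t(x)=e_P(\lambda t^2-2\lambda tx)$. Expand the $q$-th power in $(b)$ and apply Lemma \ref{gauss}$(i)$ to each term. This gives
\[
\Big\|\sum_tb_t\tau_tg\Big\|_q^q=\E_x\E_\omega\Big|\sum_tb_tz_t(x)G(\omega_t)\Big|^q+O(\eps_\kappa\|b\|_{\ell^1}^q).
\]
The $G(\omega_t)$ are independent and symmetric. By the inequalities of Khintchine and Minkowski, the main term is $O(\|b\|_{\ell^2}^q)$.

Suppose that the inequality in $(c)$ fails along a sequence of primes, and normalise $|\psi|_q=1$. On a subsequence, $q$, $\psi$ and the law of $(z_{t_i}(x))_{i\le k}$ all converge. By Lemma \ref{gauss}$(i)$ and the method of moments, $(z_{t_i}(x),w_\kappa(x-t_i))_{i\le k}$ converges in law to $(z_i,\omega_i)_{i\le k}$. Here $|z_i|=1$, and the $\omega_i$ are independent standard Gaussians which are independent of $(z_i)$. Every moment stays bounded, so the norms converge to $\|\sum z_i\psi_i(\omega_i)\|_q$. By symmetry and Theorem \ref{prob}$(i)$ this is at most $\max(1,\sqrt q)$, a contradiction. The same convergence with $k=1$ gives the last assertion.
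\end{proof}

Given a model with all $G_{j,l}\in V$, define
\begin{equation}\label{defT}
\T(f)=\sum_l\sum_{t\in\Z_P}b_l(t)\,\tau_tG_{0,l}^{(0)},\qquad b_l(t)=\prod_{j=1}^Nc_{j,l}(t),\qquad c_{j,l}(t)=\E\,f_j\,\tau_tG_{j,l}^{(1)}.
\end{equation}
This operator commutes with translations. The quadratic phases, and the different sizes of $D_0$ and $D_1$, were chosen so that the following crude bound holds for all exponents.

\begin{lem}\label{crude}
Let $Q'\subset Q$ be compact. There is $\theta>0$ such that, for $\alpha\in Q'$,
\[
\|\T(f)\|_r\le CL^C\prod_{j=1}^N\|f_j\|_{1/(\alpha_j+\theta)}.
\]
\end{lem}

\begin{proof}
We may suppose that there is one value of $l$, which we omit. We require $\alpha_j+2\theta\le1$ on $Q'$ for $j\ge1$.

Suppose first that $r>1$. Then at most one of $\alpha_0,\dots,\alpha_N$ exceeds $1/2$. Define $1/q_j=\min(\frac12,1-\alpha_j-\theta)$ for $j\ge1$ and $q_0=\max(2,r)$. Since $N\ge2$, we have $\sum_{j=0}^N1/q_j\ge1$ when $\theta$ is small in terms of $Q'$. The estimate follows from Lemma \ref{translates}$(a)$ with these exponents and H\"older's inequality in $t$.

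For $r\le1$ it is enough to prove $\|\T(f)\|_1\le CL^C\prod\|f_j\|_{q'}$ for an even $q\ge1/\theta$. Let $\mu_0(\xi)$ be the Fourier coefficients of $G_0(w_0)$, and $\mu_j(\xi)$ those of $G_j(w_1)$ for $j\ge1$. By the choice of $D_0$, $\sum|\mu_0(\xi)|\le CL^C$. Let $G_j^+$ be obtained from $G_j$ by replacing its coefficients by their moduli. For $j\ge1$, the numbers $|\mu_j(\xi)|$ are dominated by the Fourier coefficients of $H_j=G_j^+(w_1^+)$, and $\|H_j\|_{Nq}\le C$ by Lemma \ref{gauss}$(i)$.

Let $|f_0|\le1$ and insert these expansions in $\E f_0\T(f)$. The phase $\sum_j(y_j-t)^2-N(x-t)^2$ has no term in $t^2$. Hence the sum over $t$ gives a factor $P$ and forces $2Nx=2\sum_{j\ge1}y_j+\sum_{j\ge0}\xi_j$. Averaging over $x$, we obtain
\begin{gather*}
\E f_0\T(f)=\sum_{\xi_0}\mu_0(\xi_0)\,\E_{y\in\Z_P^N}\,W_{\xi_0}(y)\prod_{j=1}^Nf_j(y_j)e_P(y_j^2),\\
W_{\xi_0}(y)=\sum_{\xi_1,\dots,\xi_N}Z(y_1+\dots+y_N,\xi_0,\dots,\xi_N)\prod_{j=1}^N\mu_j(\xi_j)e_P(\xi_jy_j),
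\end{gather*}
for a function $Z$ with $|Z|\le1$. On a hyperplane $y_1+\dots+y_N=s$, regard $W_{\xi_0}$ as a function of $y_1,\dots,y_{N-1}$. Its Fourier coefficients are dominated by those of
\[
H_1(y_1)\cdots H_{N-1}(y_{N-1})H_N(-y_1-\dots-y_{N-1}).
\]
As $q$ is even, its $L^q$ norm is dominated by that of this product, which is at most $\prod\|H_j\|_{Nq}$. Averaging over $s$ gives $\|W_{\xi_0}\|_q\le C$, and H\"older's inequality in $y$ finishes the proof.
\end{proof}

We can now carry out the conversion. It is essential that the constants below depend on neither $B$ nor $Q'$.

\begin{thm}\label{transplant}
For every model $B$ and every compact $Q'\subset Q$ there is $a\in C_c^\infty(\R^{nN})$ such that
\[
C_\alpha^{-1}\|B\|_\alpha\le\|T_a\|_\alpha\le C_\alpha[B]_\alpha\qquad\text{for all }\alpha\in Q'.
\]
\end{thm}

\begin{proof}
We may assume $B\ne0$. Fix an even $q$ with $q\ge\max(r,p_1',\dots,p_N')$ on $Q'$. On a finite-dimensional space the $L^s$ norms vary continuously with $s$. Hence $\|B\|_\alpha$ is continuous in $\alpha$, and bounded below on $Q'$. By \eqref{rankone} we may therefore assume that the $G_{j,l}$ are odd polynomials. By compactness there are finitely many \emph{test tuples} $\phi$ of non-zero odd polynomials such that, for each $\alpha\in Q'$, one of them satisfies $\|B(\phi)\|_r\ge\frac12\|B\|_\alpha\prod\|\phi_j\|_{p_j}$. Take $V$ to contain all these polynomials. We first prove the two bounds for the operator $\T$ in \eqref{defT}. All error terms will be uniform on $Q'$.

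\medskip\noindent\emph{The upper bound.} Let $\|f_j\|_{p_j}\le1$. The part of $f_j$ where $|f_j|>R\ge1$ has norm at most $R^{-\theta}$ in $L^{1/(\alpha_j+\theta)}$. Take $R$ to be a large power of $L$. By Lemma \ref{crude} we may then assume $|f_j|\le R$, with an error $o(1)$.

Put $c(t)=\max_{j,l}|c_{j,l}(t)|$ and list $\Z_P$ as $t_1,t_2,\dots$ so that $c(t_i)$ is non-increasing. Lemma \ref{translates}$(a)$ gives $\sum_tc(t)^2\le CL^C$. Let $k_1=\lceil L^A\rceil$, where $A$ is to be chosen. For large $P$ we have $\eps_1^{1/q}k_1^{1/2}\le1$. So Lemma \ref{translates}$(b)$, duality and $\|f_j\|_{q'}\le1$ give $\sum_{i\le k_1}c(t_i)^2\le C$. Since $N\ge2$, it follows that
\[
|b_l(t_i)|\le Cc(t_i)^2\le C/\min(i,k_1).
\]
Fix an integer $k$ and split the sum over $t_i$ in \eqref{defT} into three parts.

For $i>k_1$ the coefficients have $\ell^1$ norm at most $CL^C$ and $\ell^\infty$ norm at most $C/k_1$. By Lemma \ref{translates}$(a)$ this part has $L^q$ norm at most $CL^Ck_1^{-1/q}$, which is $o(1)$ if $A$ is large.

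For $k<i\le k_1$ the coefficients have $\ell^1$ norm at most $C$ and $\ell^2$ norm at most $Ck^{-1/2}$. By Lemma \ref{translates}$(b)$ this part has $L^q$ norm at most $Ck^{-1/2}+o(1)$, with $C$ independent of $k$.

For $i\le k$, consider the functional $\psi\mapsto\E f_j\sum_{i\le k}\tau_{t_i}\psi_i^{(1)}$ on $V^k$. By Lemma \ref{translates}$(c)$ it is bounded by $C_\alpha|\psi|_{p_j'}$. The Hahn-Banach theorem provides sequences $\phi_j$ with $|\phi_j|_{p_j}^*\le C_\alpha$ and $c_{j,l}(t_i)=\int\phi_{j,i}G_{j,l}$ for all $l$ and $i\le k$. This part of $\T(f)$ therefore equals
\[
\sum_{i\le k}\tau_{t_i}\big(B(\phi_{1,i},\dots,\phi_{N,i})\big)^{(0)}.
\]
By Lemma \ref{translates}$(c)$ again, its $L^r$ quasi-norm is at most $C_\alpha[B]_\alpha$. Since $[B]_\alpha$ is bounded below on $Q'$, choosing first $k$ and then $P$ large gives $\|\T\|_\alpha\le C_\alpha[B]_\alpha$.

\medskip\noindent\emph{The lower bound.} For a test tuple $\phi$, take $f_j(y)=e_P(-y^2)\phi_j(w_1(y))$. Then
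\[
c_{j,l}(t)=e_P(t^2)\,\E_y\,e_P(-2ty)\phi_j(w_1(y))G_{j,l}(w_1(y-t))=1_{t=0}\int\phi_jG_{j,l}+O(\eps_1)
\]
by Lemma \ref{gauss}$(i)$. For $t\ne0$ the coefficients $b_l(t)$ have $\ell^\infty$ norm $O(\eps_1)$ and, as before, $\ell^1$ norm $O(L^C)$. Hence Lemma \ref{translates}$(a)$ and $(c)$ give $\T(f)=(B(\phi))^{(0)}+o(1)$ in $L^q$. The last assertion of Lemma \ref{translates}$(c)$ now shows that $\|\T\|_\alpha\ge\frac13\|B\|_\alpha$ for large $P$.

\medskip\noindent\emph{Passage to $\R^n$.} Fix such a $P$. We use a periodisation argument in the manner of M.~Jodeit \cite{J}; see \cite{BMMS} for bilinear results of this kind. Write $\T(f)(x)=\sum_{y\in\Z_P^N}\mathcal K(y)\prod f_j(x-y_j)$. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\chi(s+m)=1$, and define on $\Z$
\[
\T'(f)(x)=\sum_{y\in\Z^N}\mathcal K(y)\prod_{j=1}^N\chi(y_j/P)f_j(x-y_j).
\]
Let $I$ be an interval of $P$ integers and $I^*$ its triple. On $I$, the function $\T'(f)$ depends only on the $f_j1_{I^*}$. Expand $\chi(s)=\sum_m\chi_me^{i\pi ms/2}$ on $[-2,2]$, where the $\chi_m$ decrease rapidly. On $I$ this expresses $\T'(f)$ as a sum, with coefficients $\prod\chi_{m_j}$, of unimodular multiples of $\T$ applied to the $P$-periodisations of $e^{-i\pi m_jz/(2P)}f_j(z)1_{I^*}(z)$. Thus
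\[
\|\T'(f)\|_{\ell^r(I)}\le C_\alpha\|\T\|_\alpha\prod_j\|f_j\|_{\ell^{p_j}(I^*)}.
\]
Summing over a partition of $\Z$ with H\"older's inequality gives $\|\T'\|_\alpha\le C_\alpha\|\T\|_\alpha$. On $P$-periodic sequences $\T'$ agrees with $\T$. Cutting off the periodic extensions of our finitely many test functions to a long interval therefore gives $\|\T'\|_\alpha\ge\frac14\|B\|_\alpha$.

Let $\T'$ act on $\R^n$ by integer shifts in the first coordinate. The upper bound persists by Fubini's theorem and H\"older's inequality, and the lower bound persists on step functions. The symbol of this operator is a trigonometric polynomial. Multiply it by $\prod_j\varphi(s\xi_j)$, where $\varphi\in C_c^\infty(\R^n)$ is fixed and $\varphi(0)=1$. This convolves each input with an approximate identity, so for small $s>0$ both bounds survive, up to constants depending only on $n$ and $N$.
\end{proof}

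We record a special case. Regard a sequence $\psi$ as a function on $Y=\{1,\dots,k\}\times\Omega$, with counting measure in the first factor. Then
\begin{equation}\label{small}
|\psi|_q\le\min\big(\|\psi\|_{L^q(Y)},\|\psi\|_{L^2(Y)}\big),\qquad0<q\le2,
\end{equation}
and so $\|\phi\|_{L^p(Y)}\le|\phi|_p^*$ for $p\ge2$. If all $p_j\ge2\ge r$, H\"older's inequality gives $[B]_\alpha=\|B\|_\alpha$. Hence we have the following.

\begin{cor}
The multiplier in Theorem $\ref{transplant}$ satisfies $C_\alpha^{-1}\|B\|_\alpha\le\|T_a\|_\alpha\le C_\alpha\|B\|_\alpha$ for all $\alpha\in Q'$ with $\min_jp_j\ge2\ge r$.
\end{cor}

\section{Multipliers with a prescribed range of boundedness}\label{sec:main}
Two more lemmas are needed. One assembles a sequence of models into a single symbol, and the other shows that Lemma \ref{super} is essentially sharp.

\begin{lem}\label{glue}
Let $K\subset Q$ be non-empty, and let $B_k$ be models with $\sum_k[B_k]_\alpha^{1/N}<\infty$ for every $\alpha\in K$. Then there is $a\in S^0_{1-}$ with
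\[
K\subset\Sigma(a)\subset\{\beta\in Q:\sup_k\|B_k\|_\beta<\infty\}.
\]
\end{lem}

\begin{proof}
Let $Q_k$ be increasing compact sets with union $Q$, and let $a_k$ be given by Theorem \ref{transplant} for $B_k$ and $Q_k$. For $\alpha\in K$ we have $\sum\|T_{a_k}\|_\alpha^{1/N}<\infty$, because the finitely many terms with $\alpha\notin Q_k$ have Schwartz kernels. In particular $\sup_k\|a_k\|_\infty<\infty$.

Translate and dilate $a_k$ so that it is supported within distance $1/10$ of $(1,0,\dots,0)\in\R^{nN}$, and put $a(\Xi)=\sum_ka_k(\Xi/\lambda_k)$. Here $\lambda_{k+1}>10\lambda_k$, and $\log\lambda_k$ exceeds the supremum of all derivatives of $a_k$ of order at most $k$. Then $a$ is bounded and
\[
|\partial^\gamma a(\Xi)|\le C_\gamma\langle\Xi\rangle^{-|\gamma|}\log(2+|\Xi|),
\]
so $a\in S^0_{1-}$. Subadditivity gives $K\subset\Sigma(a)$. Finally, $a_k(\Xi/\lambda_k)=a(\Xi)\varphi(\xi_1/\lambda_k)$ for a fixed $\varphi\in C_c^\infty(\R^n)$. Hence $\|B_k\|_\beta\le C_\beta\|T_a\|_\beta$ as soon as $\beta\in Q_k$.
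\end{proof}

\begin{lem}\label{block}
Let $d\in[0,\infty)^{N+1}$, $\sigma_j=e^{-d_j}$ and $G_j=\sigma_j^{-1}1_{(0,\sigma_j)}$. For every $\alpha\in Q$, the model $B_d(\phi)=G_0\prod_{j\ge1}\int\phi_jG_j$ satisfies
\[
\|B_d\|_\alpha=e^{\alpha\cdot d},\qquad[B_d]_\alpha\le C_\alpha(1+\max_jd_j)^Ne^{h(\alpha,d)}.
\]
\end{lem}

\begin{proof}
The identity is immediate. Suppose that $|b_i|\le1$ and that at most $k$ of the $b_i$ are non-zero. By \eqref{binom} and \eqref{theta},
\begin{equation}\label{flat}
|(b_iG_j)_i|_q\lesssim\sigma_j^{-1}\Theta_{1/q}(k\sigma_j)=k/\Theta_{1-1/q}(k\sigma_j).
\end{equation}
Let $|\phi_j|^*_{p_j}\le1$ and $c_{j,i}=\int\phi_{j,i}G_j$. By \eqref{flat} with $q=p_j'$, the $k$-th largest of the numbers $|c_{j,i}|$ is $O(1/\Theta_{\alpha_j}(k\sigma_j))$. The $k$-th largest of the products $\prod_j|c_{j,i}|$ is at most the product of the $\lceil k/N\rceil$-th largest terms of the $N$ sequences. It is therefore $O(\prod_{j\ge1}\Theta_{\alpha_j}(k\sigma_j)^{-1})$.

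Group the indices $i$ into blocks on which the rank of the product lies in $[2^s,2^{s+1})$. By \eqref{flat} with $j=0$ and $q=r$, such a block contributes to the $|\cdot|_r$ quasi-norm at most a constant times
\[
2^s\prod_{j=0}^N\Theta_{\alpha_j}(2^s\sigma_j)^{-1}=e^{\Phi(\alpha,d,s\log2)}.
\]
This never exceeds $e^{h(\alpha,d)}$, and it decreases geometrically once $s\log2>\max d_j$. Summing the $N$-th roots gives the estimate.
\end{proof}

We come to the principal result of the paper.

\begin{thm}\label{main}
For every non-empty $K\subset Q$ there is a multiplier $a\in S^0_{1-}$ such that
\[
K\cup\Int\widehat K\subset\Sigma(a)\subset\widehat K.
\]
Consequently:

$(i)$ a non-empty open set $U\subset Q$ is the interior of the range of a multiplier if and only if $U=\Int\widehat U$; and

$(ii)$ a relatively closed set $K\subset Q$ with non-empty interior is the range of a multiplier if and only if $K=\widehat K$.

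In both cases the multiplier can be taken in $S^0_{1-}$.
\end{thm}

\begin{proof}
The function $H(d)=\sup_{\alpha\in K}h(\alpha,d)$ is finite and continuous. Let $d^{(k)}$ run through the rational points of $[0,1]^{N+1}$, each infinitely often, and set
\[
B_k=e^{-kH(d^{(k)})-\sqrt k}\,B_{kd^{(k)}}.
\]
For $\alpha\in K$, Lemma \ref{block} gives $[B_k]_\alpha\le C_\alpha(1+k)^Ne^{-\sqrt k}$. If $\beta\notin\widehat K$, then $\beta\cdot d>H(d)$ for some $d$. By the invariance properties of $h$ and continuity, we can take $d$ to be a rational point of $[0,1]^{N+1}$. Then $\|B_k\|_\beta\to\infty$ along the indices with $d^{(k)}=d$. Lemma \ref{glue} and Theorem \ref{extra} give the first assertion, and with it the sufficiency in $(i)$ and $(ii)$.

If $U=\Int\Sigma(a)$, then $U\subset\Int\widehat U\subset\Int\Sigma(a)=U$ by Theorem \ref{extra}. If $K=\Sigma(a)$ is as in $(ii)$, then $\Int\widehat K\subset K$. The convex set $\widehat K$ has interior points and so lies in the closure of its interior. Hence $\widehat K=K$.
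\end{proof}

\section{Inclusions between spaces of multipliers and the bilinear Banach range}\label{sec:incl}
To treat the limiting cases we need a second estimate for $[B]_\alpha$. Let $\|B\|_{v,\infty}$ be defined like $\|B\|_v$, but with target space $L^{1/|v|,\infty}$.

\begin{lem}\label{weak}
Suppose that $\alpha_j\ge1/2$ for $j=1,\dots,N$. Let $\mathcal V$ be the set of $v\ne\alpha$ with $v_j\in\{1/2,\alpha_j\}$ for all these $j$. Then every model satisfies
\[
[B]_\alpha\le C_\alpha\Big(\|B\|_\alpha+\sum_{v\in\mathcal V}\|B\|_{v,\infty}\Big).
\]
\end{lem}

\begin{proof}
Let $|\phi_j|^*_{p_j}\le1$. By Theorem \ref{prob}$(ii)$ and duality, $\phi_j$ is the sum of two functions with norms $O(1)$ in $L^{p_j}(Y)$ and $L^2(Y)$ respectively. By multilinearity we may thus assume that $\|\phi_j\|_{L^{1/v_j}(Y)}\lesssim1$, where $v=\alpha$ or $v\in\mathcal V$. Put $\psi_i=B(\phi_{1,i},\dots,\phi_{N,i})$.

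If $v=\alpha$, H\"older's inequality in $i$ and \eqref{small} give $|\psi|_r\lesssim\|B\|_\alpha$. Otherwise $s=1/|v|$ satisfies $r<s\le1$. Summing the distribution functions of the $\psi_i$ gives $\|\psi\|_{L^{s,\infty}(Y)}\lesssim\|B\|_{v,\infty}$. Since $L^{s,\infty}\subset L^r+L^2$, we conclude by \eqref{small}.
\end{proof}

\begin{thm}\label{inclusion}
Let $\alpha,\beta\in Q$. Then $\mathcal M_\alpha\subset\mathcal M_\beta$ if and only if
\[
\beta=\alpha\qquad\text{or}\qquad\tfrac12<\beta_j<\alpha_j\ \text{ for all }j=1,\dots,N.
\]
In every other case $\mathcal M_\alpha\setminus\mathcal M_\beta$ contains an element of $S^0_{1-}$. If $\alpha_i<1/2$ for some $i\ge1$, there is $a\in S^0_{1-}$ with $\Sigma(a)=\{\alpha\}$.
\end{thm}

\begin{proof}
We compute $\widehat K$ for $K=\{\alpha\}$. Let $\mathbf e_0,\dots,\mathbf e_N$ be the standard basis of $\R^{N+1}$, and recall that the slope of $\Phi$ in $u$ is $\sum_{j:d_j<u}(\alpha_j-\frac12)$. For $j\ge1$ this gives $h(\alpha,\mathbf e_j)=\alpha_j$ and $h(\alpha,-\mathbf e_j)=-\min(\alpha_j,\frac12)$. So every $\beta\in\widehat K$ satisfies
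\begin{equation}\label{box}
\min(\alpha_j,\tfrac12)\le\beta_j\le\alpha_j,\qquad j=1,\dots,N.
\end{equation}

Suppose $\alpha_i<1/2$, so that $\beta_i=\alpha_i$. Let $j\notin\{0,i\}$ and $d=-\mathbf e_i-\eps\mathbf e_j$. The slope of $\Phi$ on $(-1,-\eps)$ is the negative constant $\alpha_i-\frac12$, so $h(\alpha,d)=\alpha\cdot d$ for small $\eps>0$. This forces $\beta_j\ge\alpha_j$. Hence $\widehat K=\{\alpha\}$, and Theorem \ref{main} settles this case.

From now on let all $\alpha_j\ge1/2$. For $d_0=0$ we have $\Phi(\alpha,d,0)=\sum_{j\ge1}\max(\alpha_jd_j,\frac12d_j)$. Hence $\widehat K$ is exactly the box \eqref{box}. Theorem \ref{extra} gives the inclusion when $\beta$ is in the interior of the box, and Theorem \ref{main} gives a counterexample when $\beta$ is outside the box.

There remain the points $\beta\ne\alpha$ of the box with $\beta_i\in\{1/2,\alpha_i\}$ for some $i\geq1$. By Lemma \ref{glue}, it suffices to find models for which $\|B\|_\beta/[B]_\alpha$ is arbitrarily large. For $\lambda\ge1$ and a bounded function $W$ of bounded support, consider on $(0,\infty)$ the operator
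\[
A(f)(x)=W(x)\Big(\int_0^1f_i\Big)\prod_{j\ne i}f_j(\lambda x).
\]
The strong and weak forms of H\"older's inequality give
\[
\|A\|_v=\lambda^{v_i-|v|}\|W\|_{1/v_i},\qquad\|A\|_{v,\infty}\le C_v\|W\|_{L^{1/v_i,\infty}}.
\]
Average each input over the intervals of a fine grid before applying $A$, and then dilate everything into $(0,1)$. This produces a model $B$ whose strong and weak norms are at most those of $A$, and with $\|B\|_\beta\ge\frac12\|A\|_\beta$.

If $\beta_i=1/2<\alpha_i$, take $\lambda=1$ and $W=x^{-1/2}1_{(1/R,1)}$. This function is bounded in $L^{p_i}$ and in $L^{2,\infty}$, uniformly in $R$. So $[B]_\alpha\lesssim1$ by Lemma \ref{weak}, whereas $\|B\|_\beta\gtrsim(\log R)^{1/2}$.

If $\beta_i=\alpha_i$, take $W=x^{-\alpha_i}1_{(1,R)}$, which is bounded in $L^{p_i,\infty}$ and in $L^{2,\infty}$. Then
\[
[B]_\alpha\lesssim\lambda^{\alpha_i-|\alpha|}(\log R)^{\alpha_i}+1,\qquad\|B\|_\beta\gtrsim\lambda^{\alpha_i-|\beta|}(\log R)^{\alpha_i}.
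\]
For large $R$ the ratio is at least a constant times $\lambda^{|\alpha|-|\beta|}$. This is unbounded in $\lambda$, because $|\beta|<|\alpha|$.
\end{proof}

Now let $N=2$, and let $\Delta=\{\alpha:\alpha_0,\alpha_1,\alpha_2>0\}$ be the open Banach triangle. Any two of $\alpha_0,\alpha_1,\alpha_2$ serve as coordinates on $\Delta$. By Theorem \ref{inclusion} there are no inclusions between distinct points of $\Delta$. The constraints on a range involve two points at a time.

\begin{thm}\label{bilinear}
A non-empty open set $U\subset\Delta$ is the interior of the range of a bilinear multiplier if and only if it is convex and has the following property for each pair $i\ne j$ in $\{0,1,2\}$: if $\alpha,\alpha'\in U$ and
\begin{equation}\label{join}
\beta_i=\max(\alpha_i,\alpha_i'),\qquad\beta_j=\max(\alpha_j,\alpha_j'),\qquad\beta_i+\beta_j<\tfrac12,
\end{equation}
then $\beta\in U$.
\end{thm}

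\begin{proof}
We show that the condition is equivalent to $U=\Int\widehat U$. Both $h$ and $\Delta$ are symmetric in the indices $0,1,2$. If $0=d_0\le d_2\le d_1$, then $\Phi$ decreases for $u>d_2$, and so
\begin{equation}\label{h2}
h(\alpha,d)=\max\big\{\alpha\cdot d,\ \alpha_1d_1+(\tfrac12-\alpha_1)d_2\big\}.
\end{equation}

Suppose $U=\Int\widehat U$, so that $U$ is convex. Let \eqref{join} hold with $(i,j)=(1,2)$. We claim that $\beta\in\widehat{\{\alpha,\alpha'\}}$. Normalise $d_0=0$. By symmetry we may assume $d_2\le d_1$ and $\alpha_1=\beta_1$. If $d_2\le0$, then $\beta\cdot d\le\alpha\cdot d$. If $d_2>0$, then $\beta\cdot d\le h(\alpha,d)$ by \eqref{h2}, since $\beta_2\le\frac12-\alpha_1$. This proves the claim. Translating $\alpha$ and $\alpha'$ by the same small vector shows that $\beta\in\Int\widehat U=U$.

Conversely, let $U$ be convex with the stated property. We must show that $\widehat U\subset\overline U$. The set $\overline U$ is the intersection of its supporting half-planes at those boundary points where the supporting line is unique. Let $\gamma$ be such a point, with half-plane $\{\beta:\beta\cdot d\le\gamma\cdot d\}$. It suffices to prove $h(\alpha,d)\le\gamma\cdot d$ for $\alpha\in U$. We may assume $0=d_0\le d_2\le d_1$. By \eqref{h2} there is nothing to prove unless $d_2>0$.

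In the coordinates $(\beta_1,\beta_2)$, the upper boundary of $U$ is the graph of a concave function $\varphi$ on an open interval $J$. The uniqueness of the supporting line gives $\gamma_1\in J$ and $\varphi'(\gamma_1)=-d_1/d_2$. So $\varphi$ is strictly decreasing on $J\cap[\gamma_1,\infty)$. We claim that $s+\varphi(s)\ge\frac12$ on this set. Otherwise, take $s'$ slightly larger than $s$ and then $\eps>0$ small. The points $(s,\varphi(s)-\eps)$ and $(s',\varphi(s')-\eps)$ lie in $U$ and satisfy \eqref{join}, but their coordinatewise maximum lies above the graph. This proves the claim. With $s=\max(\alpha_1,\gamma_1)$ we obtain
\[
\alpha_1d_1+(\tfrac12-\alpha_1)d_2\le sd_1+(\tfrac12-s)d_2\le sd_1+\varphi(s)d_2\le\gamma\cdot d,
\]
as required.
\end{proof}

The first claim in this proof used only $\beta_1+\beta_2\le\frac12$. So for $K=\{(\frac14,\frac1{12}),(\frac1{12},\frac14)\}$, the set $\widehat K$ contains the triangle whose third vertex is $(\frac14,\frac14)$. Theorem \ref{extra} then gives the example in the introduction.

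\section{An application to symbols in the classes $S^m_{\rho,\delta}(n,N)$}\label{sec:x}
We pass to symbols which depend on $x$ by freezing that variable at each frequency scale.

\begin{lem}\label{freeze}
Let $\Lambda\ge1$, and let $b(x,\Xi)$ be supported in $|\Xi|\le C\Lambda$ with $|\partial_\Xi^\gamma\partial_x^{\gamma'}b|\le C_{\gamma,\gamma'}\Lambda^m$ for all $\gamma,\gamma'$. For $\alpha\in Q$ and $\eps>0$, each of the numbers $1+\|T_b\|_\alpha$ and $1+\sup_y\|T_{b(y,\cdot)}\|_\alpha$ is at most $C'\Lambda^\eps$ times the other, with $C'$ independent of $\Lambda$.
\end{lem}

\begin{proof}
The kernel of $T_{b(y,\cdot)}$ and each of its $y$-derivatives are $O(\Lambda^{m+nN}\prod\langle z_j\rangle^{-M})$ for every $M$. Let $\|f_j\|_{p_j}\le1$ and $F(x,y)=T_{b(y,\cdot)}(f)(x)$. Then every $y$-derivative of $F$ is $O(\Lambda^{m+nN})$. Fix $\theta>0$. On the ball $|y-y_0|\le\Lambda^{-\theta}$, the function $F(x,\cdot)$ differs by $O(1)$ from a Taylor polynomial whose degree does not depend on $\Lambda$. The equivalence of quasi-norms on polynomials gives
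\[
|F(x,y_0)|^r\lesssim1+\Lambda^{n\theta}\int_{|y-y_0|\le1}|F(x,y)|^r\,dy.
\]
Integrate this over a unit cube $I$, first with $y_0=x$ and then with $y_0$ fixed. In the second case substitute $y=x+s$ and use $F(x,x+s)=T_b(\tau_sf_1,\dots,\tau_sf_N)(x+s)$. We obtain
\[
\|T_b(f)\|_{L^r(I)}^r\lesssim1+\Lambda^{n\theta}\sup_y\|T_{b(y,\cdot)}\|_\alpha^r,\qquad\|T_{b(y_0,\cdot)}(f)\|^r_{L^r(I)}\lesssim1+\Lambda^{n\theta}\|T_b\|_\alpha^r.
\]
For either operator, restricting the $f_j$ to the cube $3\Lambda^\theta I$ changes the value on $I$ by $O(\prod_j\langle\cdot\rangle^{-n-1}*|f_j|)$. Apply the local bounds to the restricted functions and sum over a tiling by unit cubes, using H\"older's inequality. This gives the global bounds with a further loss of $\Lambda^{n\theta/r}$, and we take $\theta$ small.
\end{proof}

\begin{thm}
Let $a\in S^m_{\rho,\delta}(n,N)$, where $m\in\R$ and $0\le\delta\le\rho\le1$. If $\emptyset\ne K\subset\Sigma(a)$, then $\Int\widehat K\subset\Sigma(\langle\Xi\rangle^{-\eps}a)$ for every $\eps>0$.
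\end{thm}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^n)$ equal $1$ near the origin. Put $\Pi_k(\Xi)=\prod_j\varphi(2^{-k}\xi_j)$ for $k\ge0$, $\Pi_{-1}=0$, and $a_k=a(\Pi_k-\Pi_{k-1})$. Then $\|T_{a_k}\|_\alpha\lesssim\|T_a\|_\alpha$. The symbol $a_k(2^{-k\rho}x,2^{k\rho}\Xi)$ has the same operator norms as $a_k$, and satisfies the hypotheses of Lemma \ref{freeze} with $\Lambda=2^k$. Let $\beta\in\Int\widehat K$. We apply Lemma \ref{freeze}, then Theorem \ref{extra} to the frozen symbols, and then Lemma \ref{freeze} again. This gives $\|T_{a_k}\|_\beta\lesssim2^{k\eps/2}$.

On the support of $a_k$, expand $2^{k\eps}\langle\Xi\rangle^{-\eps}$ in a Fourier series with period comparable to $2^k$. After a smooth cut-off, the coefficients decrease rapidly, uniformly in $k$. Each exponential merely translates the inputs. Hence $\|T_{\langle\Xi\rangle^{-\eps}a_k}\|_\beta\lesssim2^{-k\eps/2}$, and we sum the $N$-th roots over $k$.
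\end{proof}

\end{document}
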